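# A short proof of the qKZ sum rule for Totally Symmetric Self-Complementary Plane Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinn-Justin and Di Francesco expressed partial sums of components of the level 1 polynomial solution of the quantum Knizhnik–Zamolodchikov equation as contour integrals. Together with an identity proved by Zeilberger, their formulae equate a weighted sum of components with a two-parameter enumeration of Totally Symmetric Self-Complementary Plane Partitions. We give a short proof of all these results. The integral formulae follow from a three-term recurrence, and Zeilberger's identity from a determinant whose entries split into a polar and a regular part.

## 1. Introduction

### 1.1. Link patterns and the qKZ equation

Batchelor, de Gier and Nienhuis [1] observed that the ground state components of the Temperley–Lieb loop model add up to the number of Alternating Sign Matrices. This was proved in [2] by introducing spectral parameters. The inhomogeneous ground state has a deformation in a parameter $q$, which solves the level 1 quantum Knizhnik–Zamolodchikov (qKZ) equation [3,4]. We first recall the setting.

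Let $N=2n$, $q\in\mathbb C\setminus\{0,\pm1\}$ and $\tau=-q-q^{-1}$. A *link pattern* is a non-crossing pairing of the points $1,\dots,N$ by arches. An arch $(j,k)$, $j<k$, *opens* at $j$ and *closes* at $k$. The operator $e_i$ acts on the span of link patterns as follows. If $(i,i+1)$ is an arch of $\pi$, then $e_i\pi=\tau\pi$. Otherwise $e_i$ joins $i$ to $i+1$, and joins their former partners to each other.

Let $s_i$ exchange $z_i$ and $z_{i+1}$. The minimal polynomial solution $\Psi=\sum_\pi\Psi_\pi(z_1,\dots,z_N)\,\pi$ of the qKZ equation satisfies the exchange relations

$$
(qz_i-q^{-1}z_{i+1})\,s_i\Psi=\big(qz_{i+1}-q^{-1}z_i+(z_{i+1}-z_i)e_i\big)\Psi,\qquad 1\le i<N. \tag{1.1}
$$

Its component along the nested pattern $\pi_0=(1,N)(2,N-1)\cdots(n,n+1)$ is

$$
\Psi_{\pi_0}=\prod_{1\le j<k\le n}(qz_j-q^{-1}z_k)\prod_{n<j<k\le N}(qz_j-q^{-1}z_k). \tag{1.2}
$$

In what follows, $\Psi$ is any polynomial vector satisfying (1.1) and (1.2). We set $\psi_\pi=\Psi_\pi(1,\dots,1)/\Psi_{\pi_0}(1,\dots,1)$.

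### 1.2. The sum rule and its proofs

Di Francesco [5] conjectured that $\sum_\pi\psi_\pi$ is a $\tau$-enumeration of Totally Symmetric Self-Complementary Plane Partitions (TSSCPPs). Zinn-Justin and Di Francesco [6] refined the conjecture as follows.

Let $\mathcal A_n$ be the set of sequences $a=(a_1,\dots,a_n)$ with $a_\ell\in\{2\ell-2,2\ell-1\}$. Let $\mathcal L(a)$ be the set of link patterns in which, for every $\ell$, the point $2\ell-1$ is an opening if and only if $a_\ell=2\ell-1$. Let $o(\pi)$ be the number of arches of $\pi$ that close at an odd point.

**Theorem** [6,7].

*(i) For $a\in\mathcal A_n$ and arbitrary spectral parameters, $\sum_{\pi\in\mathcal L(a)}\Psi_\pi$ equals the contour integral $I_a$ of Eq. (3.1).*

*(ii) The sum $\sum_\pi t^{o(\pi)}\psi_\pi$ equals the generating polynomial $T_n(t,\tau)$ of TSSCPPs of size $2n$, defined in Eq. (2.1).*

The proof of (i) in [6] has four stages. The poles of $I_a$ are shown to cancel, and $I_a$ is shown to satisfy a vanishing ("wheel") condition. Pasquier's theorem [3] on the space of such polynomials is then invoked. Finally, both sides are evaluated at a Catalan number of points by recurrences in $n$.

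Statement (ii) was reduced in [6] to an antisymmetrization identity, which Zeilberger proved [7]. Fonseca and Zinn-Justin [8] gave a second proof, through a generalization with spectral parameters. See [9,10] for later accounts.

The proof below rests on two observations.

* Both sides of (i) obey the same three-term relation whenever a value occurs exactly once in $a$, and *this case alone determines them*. All four stages above become unnecessary.
* The antisymmetrizer in (ii) is, up to a symmetric factor, a determinant with entries $f_j(1/u_i)-f_j(u_i)$, where the $f_j$ are polynomials. *Its polar part can therefore be read off.*

Several ingredients are borrowed. The integrals, their coefficients in the link pattern basis and the computations of Sections 2 and 3.4 come from [6]. The action of $e_i$ on these coefficients is given for all multiplicities in [11, Theorem 1], and Eq. (3.6) is its multiplicity one case. Exchange relations were checked directly on integrals of this type in [11,12]. Lemma 2 is due to Aigner, Fischer, Konvalinka, Nadeau and Tewari [13]. Its short proof, and its use with quadratic arguments, appear in the work of Fischer and Höngesberg [14] on vertically symmetric Alternating Sign Matrices; see also [15].

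Every ingredient that we need is proved below, apart from two classical results also used in [6]: the Lindström–Gessel–Viennot formula and Littlewood's sum of Schur functions.

### 1.3. Plan

Section 2 writes $T_n$ as a residue. Section 3 proves (i) and writes the sum of components as a residue. Section 4 shows that the two residues are equal.

## 2. TSSCPPs

### 2.1. Definitions

As in [5,6], we regard a TSSCPP of size $2n$ as a family $P$ of $n$ non-intersecting lattice paths. Path $\ell$ starts at $(\ell-1,1-\ell)$ and reaches the horizontal axis in $\ell-1$ steps, each either vertical, $(0,1)$, or diagonal, $(1,1)$. The first path is a single point.

Let $v(P)$ be the total number of vertical steps, and $o(P)$ the number of paths with an odd number of diagonal steps. Define

$$
T_n(t,\tau)=\sum_P t^{o(P)}\tau^{v(P)}. \tag{2.1}
$$

This is the polynomial $N'_{10}(2n|t,\tau)$ of [6]. There, path $\ell$ receives an extra step that brings it to an abscissa of the same parity as $\ell$, with weight $t$ if this step is vertical. The extra step is vertical exactly when the path has an odd number of diagonal steps.

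**Example.** $T_3=\tau^3+\tau+t(2\tau^2+1)+2t^2\tau$.

### 2.2. A residue formula

Write $\operatorname{Res}$ for the coefficient of $(u_1\cdots u_n)^{-1}$ in the Laurent expansion at the origin, and put

$$
\Delta(u)=\prod_{\ell<m}(u_m-u_\ell),\qquad
\Pi=\prod_{\ell\le m}(1-u_\ell u_m),\qquad
M=\prod_{\ell=1}^n u_\ell^{1-2\ell}(1+\tau u_\ell)^{\ell-1}.
$$

A path from $(\ell-1,1-\ell)$ to $(x,0)$ has $2\ell-2-x$ vertical steps. The total weight of these paths is thus the coefficient of $u^{-1}$ in $u^{x+1-2\ell}(1+\tau u)^{\ell-1}$.

Non-intersecting paths keep their left-to-right order. By the Lindström–Gessel–Viennot formula [16], the families with endpoints $0\le x_1<\dots<x_n$ are therefore counted by the determinant of the single-path weights, which is

$$
\operatorname{Res}\big(M\det(u_\ell^{x_m})\big)=\operatorname{Res}\big(M\,\Delta(u)\,s_\lambda(u)\big).
$$

Here $s_\lambda$ is the Schur polynomial of the partition $\lambda$ with parts $x_m-m+1$. These parts are the numbers of diagonal steps of the paths, so $o(P)$ is the number $o(\lambda)$ of odd parts of $\lambda$.

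Littlewood's identity [17, I.5, Examples 5 and 8] states that $\sum_\lambda t^{o(\lambda)}s_\lambda(u)=\prod_\ell(1+tu_\ell)/\Pi$. Hence

$$
T_n(t,\tau)=\operatorname{Res}\Big(\prod_\ell(1+tu_\ell)\,\Delta(u)\,\frac{M}{\Pi}\Big). \tag{2.2}
$$

## 3. The polynomial solution of the qKZ equation

### 3.1. Integrals and their coefficients

A *sequence* will mean a non-decreasing sequence $a=(a_1,\dots,a_n)$ of integers in $\{0,\dots,N\}$. Set

$$
\phi_k(w)=\prod_{j\le k}\frac1{w-z_j}\prod_{j>k}\frac1{qw-q^{-1}z_j},
$$

$$
I_a=\prod_{j<k}(qz_j-q^{-1}z_k)\oint\!\cdots\!\oint\Delta(w)\prod_{\ell<m}(qw_\ell-q^{-1}w_m)\prod_{\ell=1}^n\phi_{a_\ell}(w_\ell)\frac{dw_\ell}{2\pi\mathrm i}. \tag{3.1}
$$

The contours enclose the points $z_j$ and not the points $q^{-2}z_j$. It suffices to work with all $z_j$ close to $1$ and all contours equal to a fixed small circle around $1$. Then $I_a$ is rational in the $z_j$ and holomorphic near $(1,\dots,1)$.

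Picture $a_\ell$ as a marker placed between the points $a_\ell$ and $a_\ell+1$. The *index* of an arch is the number of markers under it minus the number of arches under it:

$$
\mu_a(j,k)=\#\{\ell:j\le a_\ell<k\}-\frac{k-j-1}{2}.
$$

With $[r]=(q^r-q^{-r})/(q-q^{-1})$, so that $[2]=-\tau$, define

$$
c_a(\pi)=\prod_{(j,k)\in\pi}[\mu_a(j,k)],\qquad J_a=\sum_\pi c_a(\pi)\Psi_\pi .
$$

We prove the general expansion given in [6, Appendix A], of which (i) is a special case.

**Proposition 1.** *For every sequence $a$, we have $I_a=J_a$.*

### 3.2. A three-term recurrence

Introduce the operator

$$
D_if=(qz_i-q^{-1}z_{i+1})\,\frac{s_if-f}{z_{i+1}-z_i}.
$$

It commutes with multiplication by $s_i$-invariant functions. Since $qz_{i+1}-q^{-1}z_i=(qz_i-q^{-1}z_{i+1})-\tau(z_{i+1}-z_i)$, Eq. (1.1) reads

$$
D_i\Psi=(e_i-\tau)\Psi. \tag{3.2}
$$

**Lemma 1.** *Suppose that $i$, with $1\le i<N$, occurs exactly once in $a$. Let $a^\pm$ be the sequences obtained by changing that entry to $i\pm1$. Then*

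$$
D_iI_a=I_{a^-}+I_{a^+}, \tag{3.3}
$$

$$
D_iJ_a=J_{a^-}+J_{a^+}. \tag{3.4}
$$

*Proof of (3.3).* Write $x=z_i$, $y=z_{i+1}$ and $g=qx-q^{-1}y$. The prefactor in (3.1) is $g$ times an $s_i$-invariant polynomial, and $\phi_k$ is $s_i$-invariant for $k\ne i$. It is therefore enough to check the one-variable identity

$$
D_i(g\,\phi_i)=g\,(\phi_{i-1}+\phi_{i+1}). \tag{3.5}
$$

Put $A_z=w-z$ and $B_z=qw-q^{-1}z$. Up to a common $s_i$-invariant factor, $\phi_{i-1},\phi_i,\phi_{i+1}$ are $1/(B_xB_y)$, $1/(A_xB_y)$, $1/(A_xA_y)$. After clearing denominators, (3.5) becomes

$$
(qy-q^{-1}x)A_xB_y-(qx-q^{-1}y)A_yB_x=(y-x)(A_xA_y+B_xB_y).
$$

Both sides equal $(y-x)\big((1+q^2)w^2-2(x+y)w+(1+q^{-2})xy\big)$.

*Proof of (3.4).* Extend $c_a$ linearly. By (3.2), it is enough to show that for every link pattern $\pi$,

$$
c_a(e_i\pi)+[2]\,c_a(\pi)=c_{a^-}(\pi)+c_{a^+}(\pi). \tag{3.6}
$$

If $(i,i+1)$ is an arch of $\pi$, the left side vanishes because $e_i\pi=-[2]\pi$. The right side vanishes because this arch has index $0$ for $a^\pm$.

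Otherwise, let $\alpha$ and $\beta$ be the indices, for $a$, of the arches of $\pi$ containing $i$ and $i+1$ respectively. In $e_i\pi$ these two arches are replaced by $(i,i+1)$, of index $1$, and by an arch $(j,k)$. All other arches contribute the same factor to the four terms of (3.6). There are three possible configurations:

| arches at $i$ and $i+1$ | $\mu_a(j,k)$ | their indices for $a^-$ | their indices for $a^+$ |
|---|---|---|---|
| $(j,i),\ (i+1,k)$ | $\alpha+\beta$ | $\alpha+1,\ \beta$ | $\alpha,\ \beta+1$ |
| $(i,k),\ (i+1,j)$ | $\alpha-\beta$ | $\alpha-1,\ \beta$ | $\alpha,\ \beta+1$ |
| $(k,i),\ (j,i+1)$ | $\beta-\alpha$ | $\alpha+1,\ \beta$ | $\alpha,\ \beta-1$ |

For the first row, (3.6) is the identity

$$
[\alpha+\beta]+[2][\alpha][\beta]=[\alpha+1][\beta]+[\alpha][\beta+1],
$$

which follows from $[\alpha+1]=q^{-1}[\alpha]+q^\alpha$ and $[\beta+1]=q[\beta]+q^{-\beta}$. Since $[-r]=-[r]$, the other two rows are the same identity with $\alpha\to-\alpha$ and with $\beta\to-\beta$. ∎

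*Proof of Proposition 1.* We prove $I_b=J_b$ by induction on $b_1+\dots+b_n$.

First suppose that $b_n<n$ or $b=(1,\dots,n)$. For distinct $z_j$, the integral $I_b$ is a sum of residues at $w_\ell=z_{k_\ell}$ with $1\le k_\ell\le b_\ell$. The factor $\Delta(w)$ forces the $k_\ell$ to be distinct. So $I_b=0$ if $b_n<n$. If $b=(1,\dots,n)$, only $k_\ell=\ell$ contributes, and

$$
I_b=\frac{\prod_{j<k}(qz_j-q^{-1}z_k)\prod_{\ell<m\le n}(qz_\ell-q^{-1}z_m)}{\prod_{\ell\le n}\prod_{j>\ell}(qz_\ell-q^{-1}z_j)}=\Psi_{\pi_0}.
$$

As for $J_b$, the last arch to open in a pattern $\pi$ has the form $(p,p+1)$ with $p\ge n$, and $p=n$ only for $\pi=\pi_0$. Its index is $0$ unless $p$ occurs in $b$. So $J_b=0$ if $b_n<n$. If $b=(1,\dots,n)$, only $\pi_0$ contributes. All its arches have index $1$, so $J_b=\Psi_{\pi_0}$.

For any other $b$, some element of $\{1,\dots,b_n\}$ does not occur in $b$. Let $i$ be the largest such element. Then $i+1$ occurs in $b$. Lowering its first occurrence to $i$ gives a sequence $a$ in which $i$ occurs exactly once, and $b=a^+$. Both $a$ and $a^-$ have smaller sum than $b$, so Lemma 1 gives

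$$
I_b=D_iI_a-I_{a^-}=D_iJ_a-J_{a^-}=J_b. \qquad ∎
$$

### 3.3. Partial sums

Let $a\in\mathcal A_n$. Every arch has exactly one odd endpoint. Consider an arch with odd endpoint $2\ell-1$ and with $r$ arches under it.

* If it opens at $2\ell-1$, the markers under it are $a_{\ell+1},\dots,a_{\ell+r}$, together with $a_\ell$ if $a_\ell=2\ell-1$.
* If it closes at $2\ell-1$, they are $a_{\ell-r},\dots,a_{\ell-1}$, together with $a_\ell$ if $a_\ell=2\ell-2$.

Thus every index is $0$ or $1$, and all indices equal $1$ precisely when $\pi\in\mathcal L(a)$. So $c_a$ is the indicator function of $\mathcal L(a)$, and Proposition 1 proves part (i) of the Theorem. ∎

### 3.4. The homogeneous limit

Set all $z_j=1$ and $\delta=q-q^{-1}$, so that $\Psi_{\pi_0}=\delta^{n(n-1)}$. In (3.1), substitute $w_\ell=(1-q^{-1}u_\ell)/(1-qu_\ell)$. With $h_\ell=1-qu_\ell$, we have

$$
w_\ell-1=\frac{\delta u_\ell}{h_\ell},\qquad qw_\ell-q^{-1}=\frac{\delta}{h_\ell},\qquad dw_\ell=\frac{\delta\,du_\ell}{h_\ell^2},
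$$

$$
w_m-w_\ell=\frac{\delta(u_m-u_\ell)}{h_\ell h_m},\qquad qw_\ell-q^{-1}w_m=\frac{\delta(1+\tau u_m+u_\ell u_m)}{h_\ell h_m}.
$$

The factors $h_\ell$ cancel, and the total power of $\delta$ is $n(2n-1)+n+n(n-1)-2n^2=n(n-1)$. Therefore

$$
\sum_{\pi\in\mathcal L(a)}\psi_\pi=\operatorname{Res}\Big(\Delta(u)\prod_\ell u_\ell^{-a_\ell}\prod_{\ell<m}(1+\tau u_m+u_\ell u_m)\Big). \tag{3.7}
$$

Each link pattern lies in exactly one $\mathcal L(a)$, and then $o(\pi)=\sum_\ell(2\ell-1-a_\ell)$. Multiplying (3.7) by the corresponding power of $t$ and summing over $\mathcal A_n$ gives

$$
\sum_\pi t^{o(\pi)}\psi_\pi=\operatorname{Res}\Big(\prod_\ell(1+tu_\ell)\,\Delta(u)\,K\Big), \tag{3.8}
$$

where

$$
K=\prod_\ell u_\ell^{1-2\ell}\prod_{\ell<m}(1+\tau u_m+u_\ell u_m).
$$

**Example.** For $n=3$, the sequences $(1,3,5)$, $(1,3,4)$, $(1,2,5)$, $(1,2,4)$ give $\tau^3+\tau$, $\tau^2+1$, $\tau^2$, $2\tau$ in (3.7). Their weights are $1,t,t,t^2$, and the weighted sum is $T_3$.

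## 4. Equality of the two residues

### 4.1. An antisymmetrizer as a determinant

Let $\operatorname{AS}$ denote the signed sum over all permutations of the indices $1,\dots,n$, acting on all sets of variables simultaneously.

**Lemma 2** [13,14]. *We have*

$$
\operatorname{AS}\prod_{1\le\ell\le m\le n}(X_m-Y_\ell)=\det_{1\le i,j\le n}\big(X_i^j-Y_i^j\big).
$$

*Proof.* The case $n=1$ is clear. Let $p(x)=\prod_{\ell=1}^n(x-Y_\ell)$. Group the permutations by the image $k$ of $n$. The left side becomes $\sum_k(-1)^{n-k}p(X_k)L_k$, where $L_k$ is the left side in size $n-1$ with $X_k,Y_k$ omitted.

Since $p$ is monic of degree $n$, adding multiples of the other columns turns the last column of the determinant into $p(X_i)-p(Y_i)=p(X_i)$. Expanding along this column gives the same recurrence. ∎

Now set

$$
Q(u)=1+\tau u+u^2,\qquad f_j(u)=u\,Q(u)^{j-1}.
$$

**Proposition 2.** *We have*

$$
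\operatorname{AS}(\Pi K)=\det\big(f_j(u_i^{-1})-f_j(u_i)\big),\qquad
\operatorname{AS}(M)=\det\big(f_j(u_i^{-1})\big). \tag{4.1}
$$

*Proof.* Let $X_i=Q(u_i^{-1})$ and $Y_i=Q(u_i)$. Because $Q$ is palindromic, the quantity $y_i=u_i^{-1}+\tau+u_i$ satisfies

$$
X_i=u_i^{-1}y_i,\qquad Y_i=u_iy_i. \tag{4.2}
$$

Moreover,

$$
X_m-Y_\ell=u_m^{-2}(1-u_\ell u_m)(1+\tau u_m+u_\ell u_m).
$$

For $\ell=m$ the last factor is $u_my_m$. Taking the product over $\ell\le m$ gives

$$
\prod_{\ell\le m}(X_m-Y_\ell)=y_1\cdots y_n\,\Pi K.
$$

Apply Lemma 2 and divide row $i$ by $y_i$. By (4.2), the entries become

$$
\frac{X_i^j-Y_i^j}{y_i}=u_i^{-1}X_i^{j-1}-u_iY_i^{j-1}=f_j(u_i^{-1})-f_j(u_i).
$$

This is the first formula. For the second, $M=\prod_\ell u_\ell^{-1}(X_\ell-1)^{\ell-1}$. Hence $\operatorname{AS}(M)=\det\big(u_i^{-1}(X_i-1)^{j-1}\big)$, and column operations turn this into $\det\big(u_i^{-1}X_i^{j-1}\big)$. ∎

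### 4.2. Proof of the sum rule

Let $F$ be any symmetric power series in $u_1,\dots,u_n$. The power series $G=F\Delta(u)/\Pi$ is antisymmetric, so

$$
\operatorname{Res}\big(G\,(\Pi K-M)\big)=\frac1{n!}\operatorname{Res}\big(G\operatorname{AS}(\Pi K-M)\big).
$$

Expand the first determinant of (4.1) by linearity in its rows. The term that takes $f_j(u_i^{-1})$ in every row is $\operatorname{AS}(M)$. Each remaining term has a row $\big(-f_j(u_i)\big)_j$, so it contains no negative power of that variable $u_i$. Its product with $G$ therefore has zero residue. We conclude that

$$
\operatorname{Res}\big(F\,\Delta(u)\,K\big)=\operatorname{Res}\Big(F\,\Delta(u)\,\frac M\Pi\Big). \tag{4.3}
$$

For $F=\prod_\ell(1+tu_\ell)$, the left side is (3.8) and the right side is (2.2). This proves part (ii) of the Theorem. ∎

### 4.3. Comments

Proposition 2 also gives the antisymmetrization identity in the form conjectured in [6]. Multiply row $i$ of the first determinant in (4.1) by $u_i$. The entries become $X_i^{j-1}-u_if_j(u_i)$, where the first term has only non-positive powers of $u_i$ and the second only positive powers. Keeping the monomials with no positive exponent leaves a Vandermonde determinant:

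$$
\Big\{\Pi\,\operatorname{AS}\big(u_1\cdots u_nK\big)\Big\}_{\le0}=\prod_{\ell<m}(X_m-X_\ell)=\prod_{\ell<m}(u_m^{-1}-u_\ell^{-1})(\tau+u_\ell^{-1}+u_m^{-1}).
$$

At $t=1$, part (ii) is the conjecture of [5]. At $t=0$, only the pattern $(1,2)(3,4)\cdots(N-1,N)$ survives, and its component is

$$
T_n(0,\tau)=\tau^{n-1}T_{n-1}(\tau^{-1},\tau),\qquad n\ge2.
$$

To see the last equality, delete the trivial path and the last step of every other path. Conversely, each path of a smaller family has a unique completion with an even number of diagonal steps. The added step is vertical exactly when that number was already even. Consecutive completed paths end at points of opposite parity, so they do not meet.

At $\tau=1$, the sum of components and this special component are thus the numbers of TSSCPPs of sizes $2n$ and $2n-2$. By Andrews' theorem [18], these are $A_n$ and $A_{n-1}$, where $A_n=\prod_{k=0}^{n-1}(3k+1)!/(n+k)!$.
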